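\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tr}{\operatorname{tr}}

\title{Lax pairs of the discrete $gl(m)$ tops and a proof of Kimura's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Kimura found a Lax pair of the discrete Euler top in 2016. He also conjectured that a family of $m\times m$ matrix equations of the same form is integrable. However, his eigenvalue problem gives at most $m$ conserved quantities for $m(m-1)$ variables. In this paper, we insert a spectral parameter and prove the conjecture for every $m\ge3$ and for all parameters for which the equation defines a birational map. We determine these parameters, and we obtain $m(m-1)/2$ independent conserved quantities, a linearization on generalized Jacobians, exact solutions and a quadratic bound on the degrees of the iterates. In addition, we recover the discrete Euler top from the case $m=3$.
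\end{abstract}

\section{Introduction}

The discrete Euler top is due to Hirota and Kimura \cite{HK}. Kimura \cite{K} wrote it as
\begin{equation}
A_{n+1}B_n=B_{n+1}A_n \label{eq}
\end{equation}
with $4\times4$ matrices. In Section 3.1 of \cite{K}, he conjectured that eq.~(\ref{eq}) is also integrable for a family of $m\times m$ matrices built from commutators. Afterwards, Kimura \cite{K2}, Sogo \cite{So} and Gubbiotti \cite{G} applied eq.~(\ref{eq}) to the Euler top and to Nahm systems, where a spectral parameter is available (see the account in \cite{G}). In that approach, the independence of the conserved quantities has to be checked case by case. To our knowledge, the conjecture has remained open.

In this paper, we prove the conjecture, with no genericity assumption on the parameters. The family contains birational discretizations of the Euler--Manakov top on $gl(m)$, and its spectral curves have genus $(m-1)(m-2)/2$. In addition, we show that the discrete Euler top comes from the case $m=3$.

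We use several known ideas. They are the linearization of refactorization maps \cite{MV,Ko}, determinantal representations of plane curves \cite{V,Be} and their expression by Cauchy kernels \cite{BV}, generalized Jacobians of spectral curves \cite{Ga}, discrete Baker--Akhiezer functions \cite{AKV}, and B\"acklund transformations as Poisson translations \cite{KV}.

\section{A generalized eigenvalue problem with a spectral parameter}

We work over $\mathbb{C}$. Let $F$ and $G$ be commuting $m\times m$ matrices, and suppose that
\begin{equation}
[F,B_n]=[G,A_n]. \label{com}
\end{equation}
For scalars $u$ and $v$, we define
\begin{equation}
M_n(u,v)=(F-u)B_n-(G-v)A_n=B_n(F-u)-A_n(G-v). \label{M}
\end{equation}
The two expressions agree by eq.~(\ref{com}). Using the first for $M_n$ and the second for $M_{n+1}$, we obtain
\begin{equation}
M_{n+1}(G-v)^{-1}B_n-B_{n+1}(G-v)^{-1}M_n=B_{n+1}A_n-A_{n+1}B_n. \label{key}
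\end{equation}
Put $T^{(1)}_n=(G-v)^{-1}B_n$ and $T^{(2)}_n=B_{n+1}(G-v)^{-1}$. Then eq.~(\ref{eq}) is equivalent to
\begin{equation}
M_{n+1}T^{(1)}_n=T^{(2)}_nM_n,\qquad B_{n+1}T^{(1)}_n=T^{(2)}_nB_n, \label{lax}
\end{equation}
where the second relation is an identity. These are the Lax equations of the problem
\[
M_n(0,v)\phi_n=uB_n\phi_n,\qquad \phi_{n+1}=T^{(1)}_n\phi_n,
\]
with eigenvalue $u$ and spectral parameter $v$. Taking determinants in eq.~(\ref{lax}), we see that
\begin{equation}
p(u,v)=\frac{\det M_n(u,v)}{\det B_n} \label{p}
\end{equation}
does not depend on $n$. The terms of degree $m$ in $p$ are $\det(vA_n-uB_n)/\det B_n$. They are the conserved quantities of \cite{K}.

\section{The matrices $A_n$ and $B_n$ of the conjecture}

Let $m\ge3$, $N=m(m-1)/2$ and $\gamma=(m-1)(m-2)/2$. Let $C,D,F,G$ be diagonal matrices with entries $c_i,d_i,f_i,g_i$. Let $\cX\cong\mathbb{C}^{2N}$ be the space of $m\times m$ matrices with zero diagonal. The conjecture concerns eq.~(\ref{eq}) with
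\begin{equation}
A_n=C+[F,X_n],\qquad B_n=D+[G,X_n],\qquad X_n=(x^n_{ij})\in\cX. \label{AB}
\end{equation}
These matrices satisfy eq.~(\ref{com}). If we take $C=0$, $D=1$ and replace $G$ by $\varepsilon G$, the limit $\varepsilon\to0$ is Manakov's equation \cite{Ma}, $[F,\dot X]=[[G,X],[F,X]]$. We often omit $n$ and denote the shift $n\to n+1$ by a tilde.

In the $(u,v)$-plane, define
\[
P_i=(f_i,g_i),\qquad \ell_i(u,v)=d_i(f_i-u)-c_i(g_i-v).
\]
We call the parameters \emph{admissible} if the points $P_i$ are distinct, no $(c_i,d_i)$ is $(0,0)$, and every line $\Lambda$ satisfies
\begin{equation}
\#\{i: P_i\in\Lambda\}+\#\{i:\Lambda=\{\ell_i=0\}\}\le m. \label{adm}
\end{equation}
For example, they are admissible if $\ell_i(P_j)\ne0$ for all $i\neq j$.

If we apply the same invertible linear substitution to the pairs $(C,D)$, $(F,G)$ and $(u,v)$, then $\tilde BA-\tilde AB$, $M$ and $\ell_i$ are only multiplied by its determinant. Hence, for admissible parameters, we can and do assume that
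\begin{equation}
d_1\cdots d_m\neq0,\qquad g_i\ne g_j\quad(i\ne j). \label{norm}
\end{equation}
In particular, $\det B$ is not identically zero. We denote by $\Delta_i(X)$ the minor of $M(P_i)$ obtained by deleting row $i$ and column $i$.

\subsection{Theorem}

{\itshape
Eq.~(\ref{eq}) with the matrices (\ref{AB}) defines a birational map $\Phi:X_n\mapsto X_{n+1}$ of $\cX$ if and only if the parameters are admissible. In that case, the following statements hold.
\begin{enumerate}
\item[(a)] The coefficients of $p$ contain $N=\frac12\dim\cX$ functionally independent conserved quantities. The volume form $\bigwedge_{i\ne j}\rd x_{ij}/(\Delta_1\cdots\Delta_m)$ is invariant.
\item[(b)] For generic $X$, the equation $p=0$ defines a smooth projective curve $\Gamma$ of genus $\gamma$. The level set of $p$ is isomorphic to a dense open subset of the $N$-dimensional generalized Jacobian of $(\Gamma,P_1+\cdots+P_m)$, and $\Phi$ acts on it as a translation. The solution is given by eq.~(\ref{theta}).
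\item[(c)] For $n\ge1$, the degree of $\Phi^n$ as a map of $\mathbb{P}^{2N}$ satisfies
\[
\deg\Phi^{n}\le \tfrac12m^2n(n+1)-mn .
\]
In particular, the algebraic entropy is zero.
\item[(d)] Regard $f_i$ and $c_i$ as additional dependent variables, constant in $n$, and take $X$ modulo conjugation by diagonal matrices. On this space of dimension $m^2+1$, the map $\Phi$ preserves a rational Poisson bracket of rank $2\gamma$ and has $m^2+1-\gamma$ independent conserved quantities in involution. Thus it is Liouville integrable.
\end{enumerate}
}

\noindent The proof occupies the rest of this section and Sections 4--7.

\subsection{The explicit form of the map}

The entries of $M$ are
\[
M_{ii}=\ell_i,\qquad M_{ij}=\bigl((f_i-u)(g_i-g_j)-(g_i-v)(f_i-f_j)\bigr)x_{ij}\quad(i\ne j).
\]
The coefficient of $x_{ij}$ vanishes on any line through $P_i$ and $P_j$. Thus row $i$ and column $i$ of $M(P_i)$ are zero, and
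\begin{equation}
\det M=\Delta_i\,\ell_i+(\mbox{terms of order at least two at }P_i). \label{tan}
\end{equation}
Put $K(\tilde X,X)=\tilde BA-\tilde AB$. From eq.~(\ref{AB}), we get
\[
K_{ij}=d_iA_{ij}-c_iB_{ij}+\sum_{k\ne i}\tilde x_{ik}\bigl((g_i-g_k)A_{kj}-(f_i-f_k)B_{kj}\bigr).
\]
The coefficient of $\tilde x_{ik}$ is $M(P_i)_{kj}$. Hence $K_{ii}=0$, and eq.~(\ref{eq}) becomes
\begin{equation}
\sum_{k\ne i}\tilde x_{ik}\,M(P_i)_{kj}=-\ell_i(P_j)\,x_{ij}\qquad(j\ne i). \label{row}
\end{equation}
For each $i$, this is a linear system for row $i$ of $\tilde X$, with determinant $\Delta_i(X)$.

Let $\sigma X=-X^{\mathsf T}$. This substitution transposes $A$, $B$ and $M$. Therefore
\begin{equation}
K(\tilde X,X)=\sigma K(\sigma X,\sigma\tilde X),\qquad \Delta_i(\sigma X)=\Delta_i(X). \label{rev}
\end{equation}
Suppose that $\Phi$ is birational. Then eq.~(\ref{rev}) gives $\Phi^{-1}=\sigma\Phi\sigma$. By eqs.~(\ref{row}) and (\ref{rev}), the Jacobian determinants of $K$ with respect to $\tilde X$ and $X$ are $\prod_i\Delta_i(X)$ and $\prod_i\Delta_i(\tilde X)$. Since $\dim\cX$ is even, implicit differentiation gives
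\[
\det\frac{\partial\tilde X}{\partial X}=\prod_i\frac{\Delta_i(\tilde X)}{\Delta_i(X)}.
\]
This is the invariance of the volume form in (a).

\subsection{Necessity of admissibility}

Suppose that eq.~(\ref{row}) has a unique solution for generic $X$, and that the resulting map is dominant. Then no $\Delta_i$ and no $\tilde x_{ik}$ with $i\ne k$ vanishes identically.

If $P_i=P_j$ with $i\ne j$, then row $j$ of $M(P_i)$ is zero, so $\Delta_i=0$. If $c_i=d_i=0$, then $\ell_i=0$, so row $i$ of $\tilde X$ is zero. Both cases are excluded.

Let $I$ and $I'\subset I$ be the two sets in eq.~(\ref{adm}). We may assume that $|I|\ge2$. For $i\in I$ and $j\in I'$, column $j$ of $M(P_i)$ is supported in the $m-|I|$ rows outside $I$.

If $I'\ne I$, choose $i\in I\setminus I'$. Since $\Delta_i\ne0$, these columns are independent, and $|I'|\le m-|I|$.

If $I'=I$, choose any $i\in I$. The same argument gives $|I|-1\le m-|I|$. In the case of equality, the equations (\ref{row}) with $j\in I\setminus\{i\}$ form a nonsingular square system for the $\tilde x_{ik}$ with $k\notin I$. It is homogeneous because $\ell_i(P_j)=0$, so these $\tilde x_{ik}$ vanish. This is excluded, and hence $|I|\le m-|I|$. Thus eq.~(\ref{adm}) holds in both cases.

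From now on, the parameters are admissible.

\section{Conserved quantities and linearization}

\subsection{The spectral curves}

Let $Z\subset\mathbb{P}^2$ be the scheme of length $2m$ formed by the points $P_i$ with the tangent directions $(c_i,d_i)$. Condition (\ref{adm}) says that every line meets $Z$ in length at most $m$. Let $\cP$ be the affine space of polynomials of degree $m$ which vanish on $Z$ and in which $u^m$ has coefficient $(-1)^m$. It contains $\prod_i(\ell_i/d_i)$. By eq.~(\ref{tan}), it contains the polynomial (\ref{p}) whenever $\det B\neq0$.

We use the following result \cite[Lemma 34]{BGI}. A zero-dimensional subscheme of $\mathbb{P}^2$ of length at most $2m+1$ imposes independent conditions on curves of degree $m$, unless some line meets it in length at least $m+2$.

Applying this to $Z$, we obtain
\[
\dim\cP=\tfrac12(m+1)(m+2)-2m-1=N.
\]
The result also applies to every scheme of length $2m+1$ containing $Z$. Adding a new point to $Z$ shows that the curves of degree $m$ through $Z$ have no base points other than the $P_i$. Enlarging $Z$ to contain the first infinitesimal neighbourhood of $P_i$ shows that the generic such curve is smooth at $P_i$. By Bertini's theorem, a generic $p\in\cP$ defines a smooth projective curve.

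\subsection{The level sets}

Fix any $p\in\cP$ whose projective curve $\Gamma$ is smooth. Its genus is $\gamma$. Define
\[
\cX_p=\{X\in\cX:\ \det B\ne0,\ \det M=p\det B\}.
\]
By eq.~(\ref{tan}) and smoothness, no $\Delta_i$ vanishes on $\cX_p$. Hence $\Phi$ is defined there.

The function $t_i=(g_i-v)/d_i$ is a local parameter on $\Gamma$ at $P_i$, and
\begin{equation}
f_i-u=c_it_i+O(t_i^2),\qquad g_i-v=d_it_i. \label{loc}
\end{equation}
Let $P=P_1+\cdots+P_m$, and let $H=H_1+\cdots+H_m$ be the divisor cut out by the line at infinity. The poles of $u$ are bounded by $H$. Since $u^m$ occurs in $p$, the pole divisor of $v$ is exactly $H$.

Let $\cJ^k$ be the variety of isomorphism classes $\xi=(\cL;s_1,\dots,s_m)$, where $\cL$ is a line bundle of degree $k$ on $\Gamma$ and $s_i$ is a nonzero vector in its fibre at $P_i$. The group $\cJ^0$ is the generalized Jacobian of $(\Gamma,P)$. It has dimension $\gamma+m-1=N$, and it acts simply transitively on $\cJ^N$. Define
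\[
U=\bigl(\mathcal{O}(P-H);\,t_1^{-1},\dots,t_m^{-1}\bigr)\in\cJ^0 .
\]

We call $\xi\in\cJ^N$ \emph{regular} if $H^0(\cL(-P))=0$. Since $\cL(-P)$ has degree $\gamma-1$, the regular points form a dense open set. Note that $\xi+U$ is regular if and only if $H^0(\cL(-H))=0$. If $\xi$ is regular, the Riemann--Roch theorem shows that $H^0(\cL)$ has a unique basis $\phi=(\phi_1,\dots,\phi_m)^{\mathsf T}$ with $\phi_i(P_j)=\delta_{ij}s_j$.

Suppose that $\xi$ and $\xi+U$ are regular, and let $\tilde\phi$ be the basis for $\xi+U$. As a meromorphic section of $\cL$, $\tilde\phi_i$ vanishes on $H$, and its only pole is at $P_i$, with leading term $s_i/t_i$. We define $X(\xi)\in\cX$ by
\begin{equation}
x_{ij}=\frac{\tilde\phi_i}{\phi_j}(P_j)\qquad(i\ne j). \label{x}
\end{equation}

\medskip
\noindent\textbf{Proposition.} {\itshape The map $\xi\mapsto X(\xi)$ is an isomorphism from the set where $\xi$, $\xi+U$ and $\xi+2U$ are regular onto $\cX_p$. It satisfies $\Phi(X(\xi))=X(\xi+U)$.}

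\medskip
\noindent\emph{Proof.} Let $\xi$ and $\xi+U$ be regular, and put $X=X(\xi)$. The sections $(f_i-u)\tilde\phi_i$ and $(g_i-v)\tilde\phi_i$ of $\cL$ are holomorphic. We expand them in the basis $\phi$ by evaluating them at $P_1,\dots,P_m$. By eqs.~(\ref{loc}) and (\ref{x}), the result is
\begin{equation}
A\phi=(F-u)\tilde\phi,\qquad B\phi=(G-v)\tilde\phi. \label{lin}
\end{equation}
Hence $M\phi=0$, and $\det M$ vanishes on $\Gamma$. Comparing the coefficients of $u^m$, we get $\det M=p\det B$.

Next, we show that
\begin{equation}
\det B\ne0\iff \xi+2U\mbox{ is regular}. \label{detB}
\end{equation}
Put $\tilde\cL=\cL(P-H)$, and let $a$ be a constant row vector. By eq.~(\ref{lin}), $aB=0$ is equivalent to $v\,a\tilde\phi=aG\tilde\phi$. If this holds, then $v\,a\tilde\phi$ is a holomorphic section of $\tilde\cL$, so $a\tilde\phi\in H^0(\tilde\cL(-H))$. Conversely, let $a\tilde\phi\in H^0(\tilde\cL(-H))$. Then $v\,a\tilde\phi$ and $aG\tilde\phi$ are holomorphic sections of $\tilde\cL$ with the same values at all $P_i$, so they are equal. Thus the left kernel of $B$ is isomorphic to $H^0(\tilde\cL(-H))$, which proves (\ref{detB}).

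If $\xi+2U$ is regular, we therefore have $X\in\cX_p$. Moreover, $\tilde X=X(\xi+U)$ is defined, and $\tilde M\tilde\phi=0$. By the second expression in eq.~(\ref{M}) and by eq.~(\ref{lin}), this reads $(\tilde BA-\tilde AB)\phi=0$. The $\phi_i$ are linearly independent, so $\tilde X=\Phi(X)$.

It remains to construct the inverse. Let $X\in\cX_p$, and homogenize $M$ to a matrix of linear forms. Since $\Gamma$ is smooth, $M$ has rank $m-1$ at each point of $\Gamma$. Hence the exact sequence
\[
0\to\mathcal{O}_{\mathbb{P}^2}(-1)^m\xrightarrow{\ M^{\mathsf T}\ }\mathcal{O}_{\mathbb{P}^2}^m\to\cL\to0
\]
defines a line bundle $\cL$ on $\Gamma$. The images $\phi_i$ of the standard basis generate $\cL$ and satisfy $M\phi=0$. The sheaves $\mathcal{O}_{\mathbb{P}^2}(-1)$ and $\mathcal{O}_{\mathbb{P}^2}(-2)$ have no cohomology. Therefore $\phi$ is a basis of $H^0(\cL)$, and $\cL(-H)$ has no cohomology. In particular, $\deg\cL=\gamma-1+m=N$.

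Column $j$ of $M(P_j)$ is zero, so its kernel is spanned by the $j$th unit vector $\mathbf e_j$. Hence $\phi_i(P_j)=\delta_{ij}s_j$ with $s_j\neq0$. This defines $\xi\in\cJ^N$, and both $\xi$ and $\xi+U$ are regular. Row $i$ of $M\phi=0$ gives
\[
\frac{(A\phi)_i}{f_i-u}=\frac{(B\phi)_i}{g_i-v}.
\]
This meromorphic section vanishes on $H$. Its only pole is at $P_i$, the only common zero of the denominators, and its leading term there is $s_i/t_i$. Thus it equals $\tilde\phi_i$, and $B\phi=(G-v)\tilde\phi$. Evaluating at $P_j$ and using $g_i\ne g_j$, we get $X=X(\xi)$. By (\ref{detB}), $\xi+2U$ is regular.

Finally, suppose that we start from $\xi$ and apply this construction to $X(\xi)$. The relation $M\phi=0$ gives a nonzero map from the cokernel to the original $\cL$. Both bundles have degree $N$, so this map is an isomorphism, and it preserves the $s_i$. Thus the two constructions, which are both algebraic, are mutually inverse. \hfill$\square$

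\medskip
By the Proposition, the map $X\mapsto p$ from $\cX$ to the $N$-dimensional space $\cP$ is dominant. Hence $N$ of the coefficients of $p$ are independent, and a generic $X$ has a smooth spectral curve. The rational map $\Phi$ preserves $p$ and is birational on the generic level set, so it is birational. This proves the sufficiency of admissibility, statement (a), and the linearization in (b).

\section{Exact solutions in terms of theta functions}

We use the notation of \cite{F}. Let $\theta$, $E$ and $\mathcal A$ be the Riemann theta function, the prime form and the Abel map of $\Gamma$. We fix lifts of the points $P_k$ and $H_k$ to the universal cover, and we evaluate half-differentials at $P_k$ by a fixed choice of $\sqrt{\rd t_k}$.

Let $X_0=X(\xi)$. The bundle $\cL(-H)$ has degree $\gamma-1$. Thus, for some $z\in\mathbb{C}^\gamma$, its sections are the half-differentials with multipliers $1$ and $\exp(-2\pi\sqrt{-1}\,z_k)$ along the $k$th $a$-cycle and $b$-cycle. Such a bundle has no nonzero holomorphic section if and only if $\theta(z)\neq0$. In that case, the Szeg\H{o} kernel
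\[
S_z(P_i,Q)=\frac{\theta(z+\mathcal A(Q)-\mathcal A(P_i))}{\theta(z)\,E(P_i,Q)}
\]
is its unique section whose only pole is at $P_i$, with leading term $t_i^{-1}\sqrt{\rd t_i}$.

Write $s_i=a_i\sqrt{\rd t_i}$, and define
\[
V=\sum_{k=1}^m\bigl(\mathcal A(P_k)-\mathcal A(H_k)\bigr),\qquad
\zeta(Q)=\prod_{k=1}^m\frac{E(H_k,Q)}{E(P_k,Q)},\qquad r_i=\lim_{Q\to P_i}t_i\,\zeta(Q).
\]
The function $\zeta$ has divisor $H-P$ and multipliers $1$ and $\exp(-2\pi\sqrt{-1}\,V_k)$.

Let $\phi^n$ be the basis for $\xi+nU$. Then $\phi_i^{n+1}$ is the unique meromorphic section of $\cL(-H)$ with divisor at least $nH-nP-P_i$ and leading term $t_i^{-n-1}s_i$ at $P_i$. Comparing multipliers, divisors and leading terms, we find
\[
\phi^{n+1}_i(Q)=a_i\,r_i^{-n}\,\zeta(Q)^n\,S_{z-nV}(P_i,Q).
\]
The leading term of $\phi^n_j$ at $P_j$ is $t_j^{-n}s_j$. Therefore eq.~(\ref{x}) gives
\begin{equation}
x^n_{ij}=\frac{a_i}{a_j}\left(\frac{r_j}{r_i}\right)^{n}
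\frac{\theta\bigl(z-nV+\mathcal A(P_j)-\mathcal A(P_i)\bigr)}{\theta(z-nV)\,E(P_i,P_j)} . \label{theta}
\end{equation}
This holds as long as the orbit stays in $\cX_p$. It holds for all integers $n$ if no $\theta(z-nV)$ vanishes. This completes the proof of (b).

\section{Another form of the solutions in terms of determinants}

Fix $n\ge1$. Take a generic $X_0=X(\xi)$, so that $\xi+kU$ is regular for $-n\le k\le2$. Near $P_j$, we expand
\[
\frac{\phi}{\phi_j}=y_j(t_j)=\sum_{k\ge0}y_{j,k}t_j^k,\qquad f_j-u=c_jt_j+\sum_{k\ge2}\eta_{j,k}t_j^k .
\]
Here $y_{j,0}=\mathbf e_j$, and the $j$th entry of $y_{j,k}$ is zero for $k\ge1$. Since $M=M(P_j)+(f_j-u)B-(g_j-v)A$, the equation $M\phi=0$ gives
\begin{equation}
M(P_j)y_{j,k}+(c_jB-d_jA)y_{j,k-1}+\sum_{l=2}^k\eta_{j,l}By_{j,k-l}=0\qquad(k\ge1). \label{rec}
\end{equation}
For $k\ge2$, row $j$ determines $\eta_{j,k}$, whose coefficient is $d_j$. The other rows then determine $y_{j,k}$ by a linear system with determinant $\Delta_j$. Thus the $y_{j,k}$ are rational functions of $X_0$.

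Let $b_{j,k}$ be the row vector of length $mn$ whose entry $(a,l)$, for $1\le a\le m$ and $0\le l<n$, is the coefficient of $t^k$ in $(g_j-d_jt)^l\,(y_j(t))_a$. Let $\tau$ be the determinant with rows $b_{j,k}$, where $1\le j\le m$ and $0\le k<n$. Let $\tau_{ij}$ be the same determinant with $b_{i,n-1}$ replaced by $b_{j,n}$. We claim that
\begin{equation}
x_{ij}^{-n}=\tau_{ij}/\tau. \label{tau}
\end{equation}
The formula for positive times then follows from $\Phi^n=\sigma\Phi^{-n}\sigma$.

To prove the claim, note that the $mn$ sections $v^l\phi_a$ are linearly independent. Indeed, in a linear relation, the coefficient of the highest power of $v$ would lie in $H^0(\cL(-H))=0$. By the Riemann--Roch theorem, they form a basis of $H^0(\cL((n-1)H))$. In this basis, $b_{j,k}$ is the functional which sends a section $\psi$ to the coefficient of $t_j^k$ in $\psi/\phi_j$.

The common kernel of the $b_{j,k}$ with $k<n$ is $H^0(\cL((n-1)H-nP))$. It is zero because $\xi+(1-n)U$ is regular, so $\tau\neq0$. On the section $\phi_i^{1-n}$, these functionals all vanish except $b_{i,n-1}$, which equals $1$. By eq.~(\ref{x}), we have $x^{-n}_{ij}=b_{j,n}(\phi_i^{1-n})$. Cramer's rule now gives eq.~(\ref{tau}).

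To count degrees, replace $X_0$ by $X_0/x_0$ and multiply eq.~(\ref{rec}) by $x_0$. Its matrices become linear in the homogeneous coordinates. To solve it, we divide by $d_jx_0$ for $\eta_{j,k}$, and by the homogenized minor $\hat\Delta_j$, of degree $m-1$, for $y_{j,k}$. By induction on $k$,
\[
(x_0\hat\Delta_j)^{k-1}\eta_{j,k}\quad(k\ge2),\qquad x_0^{k-1}\hat\Delta_j^{k}\,y_{j,k}\quad(k\ge1)
\]
are polynomial. Hence $b_{j,0}$ is constant, and for $k\ge1$ the row $b_{j,k}$ has the denominator $x_0^{k-1}\hat\Delta_j^k$, of degree $km-1$. All these rows are homogeneous of degree zero. Multiplying $\tau$ and all $\tau_{ij}$ by the product of the denominators over $1\le j\le m$ and $1\le k\le n$, we obtain polynomials of degree
\[
m\sum_{k=1}^n(km-1)=\tfrac12m^2n(n+1)-mn .
\]
Since $\deg\Phi^n=\deg\Phi^{-n}$, this proves (c).

\section{A Poisson bracket}

Fix $D$ and $G$ as in eq.~(\ref{norm}). Let $\mathcal E$ be the space of triples $(X,F,C)$ modulo conjugation by diagonal matrices. Let $\mathcal Q$ be the space of pairs $(W,L)$ of $m\times m$ matrices modulo simultaneous conjugation. We consider both spaces birationally. Both have dimension $m^2+1$. The map $\Phi$ commutes with diagonal conjugation, so it acts on $\mathcal E$.

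On $\mathcal Q$, we take the frozen argument bracket \cite{MF},
\[
\{h_1,h_2\}=\tr\bigl(W[\nabla_Lh_1,\nabla_Lh_2]\bigr).
\]
Take $W=\diag(w_1,\dots,w_m)$ with distinct $w_a$. Before we divide by the remaining diagonal group, the symplectic leaves are the level sets of the $w_a$ and $L_{aa}$. Up to sign, their symplectic form is
\[
\Omega(L)=\sum_{a<b}\frac{\rd L_{ab}\wedge \rd L_{ba}}{w_a-w_b}.
\]
The action of the diagonal group on a leaf is Hamiltonian, and its generic orbits are isotropic of dimension $m-1$. Thus the rank on $\mathcal Q$ is $2N-2(m-1)=2\gamma$.

Define $\pi:\mathcal E\to\mathcal Q$ by $W=B^{-1}A$ and $L=F-B^{-1}AG$. Then
\[
B^{-1}M=L+vW-u,\qquad p=\det(L+vW-u).
\]
The class of $(W,L)$ determines $p$. It determines $f_i$ up to finitely many choices, as a root of $p(\cdot,g_i)$, and then it determines $c_i$ by the tangent at $P_i$. It also determines $\cL$, which is dual to the kernel bundle of $M$. By the Proposition, $\cL$ determines $X$ up to a rescaling of the $s_i$, which is a diagonal conjugation. Hence $\pi$ is generically finite, and so it is dominant. Therefore the bracket lifts to a rational Poisson bracket of rank $2\gamma$ on $\mathcal E$.

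We show that $\Phi$ preserves this bracket. By eqs.~(\ref{eq}) and (\ref{M}), $\pi(X)$ and $\pi(\tilde X)$ are represented by
\[
(AB^{-1},\,F-GAB^{-1})\qquad\mbox{and}\qquad(AB^{-1},\,F-AB^{-1}G).
\]
Near a generic point of $\mathcal E$, consider the torus bundle of matrices $h$, modulo scalars, for which $W=hAB^{-1}h^{-1}$ is diagonal. Put $F'=hFh^{-1}$, $G'=hGh^{-1}$ and
\[
L=F'-G'W,\qquad \tilde L=F'-WG'.
\]
The maps $(W,L)$ and $(W,\tilde L)$ are equivariant and cover $\pi$ and $\pi\circ\Phi$, so each is a system of local coordinates on this bundle. Since $\tilde L_{aa}=L_{aa}$, they define the same leaves. On a leaf,
\[
\rd\tilde L_{ab}\wedge\rd\tilde L_{ba}-\rd L_{ab}\wedge\rd L_{ba}
=(w_a-w_b)(\rd F'_{ab}\wedge\rd G'_{ba}+\rd F'_{ba}\wedge\rd G'_{ab}),
\]
and $\rd F'_{aa}=w_a\,\rd G'_{aa}$. Therefore
\[
\Omega(\tilde L)-\Omega(L)=\rd\tr(F'\,\rd G')=\rd\tr\bigl(F'[\rd h\,h^{-1},G']\bigr)=0,
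\]
because $G$ is constant and $[F',G']=0$. Hence $\Phi$ is a Poisson map.

The coefficients of $p$ are in involution by the usual argument \cite{MF}. Let $Y$ and $Y'$ be the gradients of $\tr(L+vW)^k$ and $\tr(L+v'W)^{k'}$, where $v\neq v'$. They commute with $L+vW$ and $L+v'W$, respectively. So $[Y,Y']$ is orthogonal to both matrices for the trace form, and $\tr(W[Y,Y'])=0$.

The $f_i$ and $c_i$ are algebraic functions of the coefficients of $p$. Together with the $N$ quantities in (a), they give $N+2m=m^2+1-\gamma$ independent conserved quantities in involution. This proves (d), and the proof of the Theorem is complete.

\section{A Lax pair of the discrete Euler top}

Let $m=3$, and let $\beta_1,\beta_2,\beta_3$ be distinct parameters. Below, $(i,j,k)$ is any permutation of $(1,2,3)$, and $\epsilon_{ijk}$ is its sign. Put $\delta_1=\beta_3-\beta_2$, $\delta_2=\beta_1-\beta_3$ and $\delta_3=\beta_2-\beta_1$. The discrete Euler top in the form of \cite{K} is
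\begin{equation}
\tilde\omega_k-\omega_k=\delta_k(\tilde\omega_i\omega_j+\omega_i\tilde\omega_j). \label{top}
\end{equation}
We choose the admissible parameters
\[
C=0,\quad D=1,\quad F=\diag(\beta_1,\beta_2,\beta_3),\quad G=-\diag(\beta_2\beta_3,\beta_3\beta_1,\beta_1\beta_2),
\]
and we write $x_{ij}=-z_{ij}/\delta_k$. Then $A_{ij}=\epsilon_{ijk}z_{ij}$ and $B_{ij}=\beta_kA_{ij}$, and eq.~(\ref{eq}) becomes
\begin{equation}
\tilde z_{ij}-z_{ij}=\delta_k\,\tilde z_{ik}z_{kj}. \label{dar}
\end{equation}
This is a form of the discrete Darboux map. Petrera and Suris \cite{PS} showed that the discrete Euler top is the second iterate of a symmetric version of that map, which contains square roots. We need a rational form of their observation.

Let $X(\omega)$ be the point with $z_{ij}=\omega_k$. Put $\rho_i=1-\delta_j\delta_k\omega_i^2$ and $R=\diag(\rho_1,\rho_2,\rho_3)$, and assume that $\det R\neq0$. Let $Y=\Phi(X(\omega))$, and denote its coordinates $z_{ij}$ by $y_{ij}$. For fixed $i$, define
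\[
q=\begin{pmatrix}\omega_k\\ \omega_j\end{pmatrix},\qquad
y=\begin{pmatrix}y_{ij}\\ y_{ik}\end{pmatrix},\qquad
J=\begin{pmatrix}0&\delta_k\\ \delta_j&0\end{pmatrix}.
\]
Eq.~(\ref{dar}) gives $(1-\omega_iJ)y=q$. Hence $y_{ij}=(\omega_k+\delta_k\omega_i\omega_j)/\rho_i$, and so $Y^{\mathsf T}=RYR^{-1}$.

By eq.~(\ref{dar}) again, $K(X(\tilde\omega),Y^{\mathsf T})=0$ means that $\tilde q=(1+\tilde\omega_iJ)y$ for each $i$. This is equivalent to $(1-\omega_iJ)\tilde q=(1+\tilde\omega_iJ)q$ for each $i$, which is eq.~(\ref{top}). Thus the discrete Euler top is
\[
X(\tilde\omega)=R\,\Phi^2(X(\omega))\,R^{-1}.
\]

Let $M,B$ and $\tilde M,\tilde B$ be the matrices of $X(\omega)$ and $X(\tilde\omega)$. With $e_k=v+\beta_k(\beta_i+\beta_j-u)$, we have
\[
M=\begin{pmatrix}
\beta_1-u& e_3\omega_3&-e_2\omega_2\\
-e_3\omega_3&\beta_2-u& e_1\omega_1\\
e_2\omega_2&-e_1\omega_1&\beta_3-u
\end{pmatrix},\quad
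B=\begin{pmatrix}
1&\beta_3\omega_3&-\beta_2\omega_2\\
-\beta_3\omega_3&1&\beta_1\omega_1\\
\beta_2\omega_2&-\beta_1\omega_1&1
\end{pmatrix}.
\]
Define $\Psi=(G-v)^{-1}R\,B(Y)(G-v)^{-1}$, that is,
\[
\Psi_{ii}=\frac{\rho_i}{(g_i-v)^2},\qquad
\Psi_{ij}=\frac{\epsilon_{ijk}\beta_k(\omega_k+\delta_k\omega_i\omega_j)}{(g_i-v)(g_j-v)}.
\]
Applying eq.~(\ref{key}) to the two steps, we obtain
\[
\tilde M\Psi B-\tilde B\Psi M=K(X(\tilde\omega),Y^{\mathsf T})\,R\,(G-v)^{-1}B .
\]
Therefore, when $R$ and $B$ are invertible, eq.~(\ref{top}) is equivalent to the Lax equation $\tilde M\Psi B=\tilde B\Psi M$. Its spectral curve is the cubic $p=0$, where
\[
p=\frac{\prod_k(\beta_k-u)+\sum_k(\beta_k-u)e_k^2\omega_k^2}{1+\sum_k\beta_k^2\omega_k^2}.
\]
By eq.~(\ref{tan}), $\Delta_i/\det B$ is conserved, and here $\Delta_i=-\delta_j\delta_k\rho_i$. The ratios $\rho_1/\rho_2$ and $\rho_2/\rho_3$ are the two known conserved quantities of the top \cite{HK,PS}.

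\section{Conclusion}

We proved the conjecture of \cite{K}. Whenever eq.~(\ref{eq}) with the matrices (\ref{AB}) defines a birational map, that map has $m(m-1)/2$ independent conserved quantities, is a translation on generalized Jacobians, and has at most quadratic degree growth. These statements hold for each fixed admissible choice of the parameters. The Poisson bracket is defined on the space where $f_i$ and $c_i$ also vary, and we do not claim that it restricts to fixed parameters. In addition, the case $m=3$ gave a Lax pair of the discrete Euler top with a rational spectral parameter.

\end{document}
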